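# The speed of random walks on Coxeter groups: concavity, strict monotonicity and random rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyons and White proved that the speed of continuous-time random walk on a Coxeter group increases with the rates of the generators, strictly so for irreducible nonelementary hyperbolic groups. We prove that the speed is increasing and concave for symmetric rates that may be long-range and random, provided they are jointly invariant. Strict monotonicity, and strict concavity up to scaling, hold for every irreducible Coxeter system that is neither finite nor affine. Without joint invariance, monotonicity still holds if reflections have amenable centralizers, but it fails by an arbitrarily large factor on a product of two trees. This answers two questions of Lyons and White.

## 1. Introduction

### Previous results

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\sigma(r)$ be the speed of the walk that jumps from $x$ to $xs$ at rate $r_s$. Lyons and White [LW, Theorem 1.1] proved that $\sigma$ is nondecreasing in $r$, and strictly increasing if $W$ is irreducible and nonelementary word hyperbolic.

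They also state a strictness criterion for general Coxeter systems, but deduce it from the assertion that every infinite irreducible Coxeter group is affine or word hyperbolic. That assertion fails, for example for $\widetilde A_2*\mathbb Z/2$, so their proof does not cover such groups.

They close [LW, §2.4] with two questions.

* **Question A.** Is the speed concave in the rates?
* **Question B.** Suppose that each of two random fields of rates has an invariant law, and that the first is a.s. at most the second. Are their expected speeds ordered in the same way?

To my knowledge both were open. Gilch and Ledrappier [GL, §2] conjectured concavity for symmetric nearest-neighbour walks on free groups. Gantert, Müller, Popov and Vachkovskaia [GMPV] proved that independent random conductances slow down the walk on Galton–Watson trees, and asked about other nonamenable graphs. The recent sequel [DO] to [LW] concerns distances to stationarity on finite groups, not speed.

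### Setting

Let $\Gamma$ be a countable group with identity $o$ and a left-invariant metric $d$, and put $|x|=d(o,x)$. A **field** is a random symmetric function $\omega:\Gamma^2\to[0,\infty)$, zero on the diagonal, whose law is invariant under left multiplication and which satisfies
$$\mathbf E\sum_y\omega(o,y)(1+|y|)<\infty .$$
Fields are **jointly invariant** if their joint law is invariant. This is automatic for deterministic fields.

The walk $Z$ starts at $o$ and jumps from $x$ to $y$ at rate $\omega(x,y)$. Let $T$ be an independent exponential time of rate $\lambda>0$, and put
$$\sigma(\omega)=\lim_{t\to\infty}\frac{\mathbf E|Z_t|}{t},\qquad D_\lambda(\omega)=\lambda\,\mathbf E|Z_T| .$$
On a Coxeter group we use the word metric, and regard $r\in[0,\infty)^S$ as a deterministic nearest-neighbour field.

The metric has **negative type** if $\sum_{x,y}v(x)v(y)d(x,y)\le0$ for every finitely supported real $v$ with sum zero. The word metric of every Coxeter system has negative type [BJS]. So does that of a free group with free generators.

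### New results

**Theorem 1.** *Suppose $d$ has negative type. Let $\omega,\omega',\omega''$ be jointly invariant fields and let $\theta\in[0,1]$. If $\omega''\ge\theta\omega+(1-\theta)\omega'$ a.s., then*
$$\sigma(\omega'')\ge\theta\,\sigma(\omega)+(1-\theta)\,\sigma(\omega'),$$
*and the same holds for every $D_\lambda$. Thus $\sigma$ and $D_\lambda$ are nondecreasing and concave.*

*Conversely, if $d$ does not have negative type, then for every $\lambda>0$ there are jointly invariant fields $\omega\le\omega'$ with $D_\lambda(\omega)>D_\lambda(\omega')$.*

This answers Question A and proves the conjecture of [GL] for symmetric walks, with any step distribution of finite first moment.

**Theorem 2.** *Let $(W,S)$ be irreducible and neither finite nor affine, and let $r\in(0,\infty)^S$.*

*(a) The function $\sigma$ is $C^1$ on $(0,\infty)^S$, and $\gamma_s:=\partial\sigma(r)/\partial r_s>0$ for every $s\in S$.*

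*(b) Every nearest-neighbour field satisfies*
$$\sigma(\omega)\le\sum_{s\in S}\gamma_s\,\mathbf E\,\omega(o,s),$$
*with equality if and only if $\omega=\kappa r$ a.s. for a random scalar $\kappa$.*

*(c) If $\omega\ge r$ is any field that is not a.s. equal to $r$, then $\sigma(\omega)>\sigma(r)$.*

Speed is additive over irreducible factors and vanishes on finite and affine ones [LW, §2.3], so the hypothesis is sharp. For positive rates, (b) applied at $r+r'$ gives
$$\sigma(r+r')>\sigma(r)+\sigma(r')\quad\text{unless $r$ and $r'$ are proportional.}$$
Applied at $r=\mathbf E\omega$, it shows that randomness strictly slows the walk unless it merely rescales time. This is the slowdown phenomenon of [GMPV], here without any independence assumption.

**Theorem 3.** *Consider fields with $\omega\le\omega'$ a.s., not assumed jointly invariant.*

*(a) If every reflection of the Coxeter group $W$ has an amenable centralizer, then $\sigma(\omega)\le\sigma(\omega')$.*

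*(b) Let $G=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$ and $W=G\times G$. For every $M<\infty$ there are $\varepsilon>0$ and nearest-neighbour fields $\omega\le\omega'$, with all edge rates in $\{\varepsilon,1\}$, such that $\sigma(\omega)>M\sigma(\omega')$.*

So the answer to Question B is no in general, and yes under joint invariance. By (a) it is also yes on trees and on polygonal reflection groups of the hyperbolic plane, where the centralizers are virtually cyclic. I do not claim that the hypothesis of (a) is necessary.

### Sources of the ideas

The main tool is a Dirichlet principle for the speed. It is modelled on the variational formula for the diffusivity of random conductances on $\mathbb Z^n$ (see [KV], [Bi]). For deterministic rates, its $\lambda\to0$ form is a version of a lemma of Erschler and Ozawa on harmonic cocycles [EO, Lemma 2.2]. Lemma 6 is an analytic form of the reflection principle in [LW]. The coupling in Theorem 3(b) uses the fixed-end trick of Lalley and Mester [Me].

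## 2. A Dirichlet principle

We use the mass-transport principle: if $\Psi(gx,gy)=\Psi(x,y)$ for all $g$, then
$$\sum_y\Psi(o,y)=\sum_y\Psi(y,o),$$
provided the terms are nonnegative or absolutely summable.

Fix finite symmetric sets $F_n\uparrow\Gamma$, and define
$$\omega_n(x,y)=\min\{\omega(x,y),n\}\,\mathbf 1\{x^{-1}y\in F_n\},\qquad m(\omega)=\mathbf E\sum_y\omega(o,y)|y| .$$
Call $\omega$ **bounded** if $\omega=\omega_n$ for some deterministic $n$.

**Lemma 4.** *The walk does not explode, and $|Z_t|/t$ converges a.s. and in $L^1$. Moreover, $D_\lambda(\omega)\to\sigma(\omega)$ as $\lambda\to0$, and $D_\lambda(\omega_n)\to D_\lambda(\omega)$ as $n\to\infty$.*

*Proof.* The transition kernel $p_t$ of the walk killed at explosion is symmetric. Let $g(x)\ge0$ be a function of the environment seen from $x$. Mass transport gives
$$\mathbf E\sum_xp_t(o,x)g(x)=\mathbf E\Big[g(o)\sum_xp_t(o,x)\Big]\le\mathbf Eg(o).$$
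Taking $g$ to be the total jump rate shows that the expected number of jumps by time $t$ is finite. Hence there is no explosion, equality holds above, and the environment seen from the walker is stationary.

The total length $\Lambda_t$ of the jumps made by time $t$ therefore has mean $t\,m(\omega)$. Kingman's theorem gives the convergence of $|Z_t|/t$, and then
$$D_\lambda=\lambda^2\int_0^\infty e^{-\lambda t}\,\mathbf E|Z_t|\,dt\longrightarrow\sigma .$$

For each path with finitely many jumps, its probability density under $\omega_n$ converges to its density under $\omega$. Apply Fatou's lemma to both $|Z_T|$ and $\Lambda_T-|Z_T|$. Their sum has mean $m(\omega_n)/\lambda\to m(\omega)/\lambda$, so both means converge to their values under $\omega$. ∎

For the rest of this section, suppose $d$ has negative type. Then $\Gamma$ acts by affine isometries on a separable real affine Hilbert space $\mathcal A$, with an orbit map $\chi(x)=x\cdot\chi(o)$ satisfying
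$$\|\chi(x)-\chi(y)\|^2=d(x,y);$$
see [BHV, §2.10]. Any such action may be used below.

The group acts on maps $f:\Gamma\to\mathcal A$ by $(gf)(x)=g\cdot f(g^{-1}x)$. It acts on differences of such maps through the linear part of the action. A **test map** for $\omega$ is a random $f$, jointly invariant with $\omega$, such that $\|f(x)-\chi(x)\|$ is bounded by a constant. Put
$$Lf(x)=\sum_y\omega(x,y)\big(f(y)-f(x)\big),$$
$$\mathcal E_\omega(f,f')=\mathbf E\sum_y\omega(o,y)\,\langle f(y)-f(o),\,f'(y)-f'(o)\rangle,\qquad \mathcal E_\omega(f)=\mathcal E_\omega(f,f),$$
$$Q_\omega(f)=\mathcal E_\omega(f)+2\lambda\,\mathbf E\|f(o)-\chi(o)\|^2 .$$

Let $\phi$ be a bounded vector-valued map, jointly invariant with $(\omega,f)$. Applying mass transport to the terms containing $\phi(y)$ gives
$$\mathcal E_\omega(f,\phi)=-2\,\mathbf E\langle Lf(o),\phi(o)\rangle. \tag{1}$$

**Proposition 5.** *For every field $\omega$ and every test map $f$,*
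$$D_\lambda(\omega)\le Q_\omega(f),\qquad\sigma(\omega)\le\mathcal E_\omega(f). \tag{2}$$
*If $\omega$ is bounded, then $u^\lambda(x)=E_x^\omega\,\chi(Z_T)$ is a test map, where $E^\omega_x$ is expectation given $\omega$ for the walk started at $x$. In this case*
$$D_\lambda(\omega)=Q_\omega(u^\lambda),\qquad \sigma(\omega)=\lim_{\lambda\to0}\mathcal E_\omega(u^\lambda)=\inf_f\mathcal E_\omega(f). \tag{3}$$

*Proof.* First let $\omega$ be bounded. The kernel $q(x,y)=P^\omega_x(Z_T=y)$ is symmetric. Write $Rg(x)=\sum_yq(x,y)g(y)$. If $g$ has bounded increments along edges of positive rate, the resolvent equations give
$$LRg=RLg=\lambda(Rg-g).$$

Let $u=u^\lambda=R\chi$ and $v=u-\chi$. The jump sizes and the conditional expected number of jumps before $T$ are bounded, so $v$ is bounded and $u$ is a test map. Since $Lu=\lambda v$, (1) gives
$$\mathcal E_\omega(u,\phi)+2\lambda\,\mathbf E\langle v(o),\phi(o)\rangle=0 .$$
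Taking $\phi=f-u$, we obtain
$$Q_\omega(f)=Q_\omega(u)+\mathcal E_\omega(\phi)+2\lambda\,\mathbf E\|\phi(o)\|^2\ge Q_\omega(u).$$
Taking $\phi=v$ and using (1) again, we obtain
$$Q_\omega(u)=\mathcal E_\omega(u,\chi)=m(\omega)-2\,\mathbf E\langle L\chi(o),v(o)\rangle. \tag{4}$$

Now apply the resolvent equation to $g(x)=|x|=\|\chi(x)-\chi(o)\|^2$:
$$D_\lambda(\omega)=\mathbf E\,RLg(o)=\mathbf E\sum_xq(o,x)\Big[\sum_y\omega(x,y)d(x,y)+2\langle L\chi(x),\chi(x)-\chi(o)\rangle\Big].$$
Interchange $o$ and $x$ by mass transport. Since $q$ is symmetric and $\sum_xq(o,x)(\chi(o)-\chi(x))=-v(o)$, the result is the right side of (4). Hence $D_\lambda(\omega)=Q_\omega(u)\le Q_\omega(f)$.

For general $\omega$ we have $D_\lambda(\omega_n)\le Q_{\omega_n}(f)\le Q_\omega(f)$. Letting $n\to\infty$, and then $\lambda\to0$, proves (2). Finally, for bounded $\omega$,
$$\sigma(\omega)\le\mathcal E_\omega(u^\lambda)\le D_\lambda(\omega)\to\sigma(\omega),$$
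which completes (3). ∎

## 3. Proof of Theorem 1

**Monotonicity and concavity.** The function $\min\{\cdot,n\}$ is nondecreasing and concave, so truncation preserves the hypothesis. By Lemma 4, it suffices to prove the inequality for $D_\lambda$ and bounded fields.

Let $u$ be the minimizer for $\omega''$. By joint invariance, $u$ is also a test map for $\omega$ and for $\omega'$. Hence
$$D_\lambda(\omega'')=Q_{\omega''}(u)\ge\theta Q_\omega(u)+(1-\theta)Q_{\omega'}(u)\ge\theta D_\lambda(\omega)+(1-\theta)D_\lambda(\omega').$$

**The converse.** Suppose $F\subset\Gamma$ is finite, and $v\in\mathbb R^F$ has sum zero and satisfies $\sum v(x)v(y)d(x,y)>0$. After a small perturbation, $v$ attains its maximum at a single point $a$ and its minimum at a single point $b$. Define symmetric rates $c$ on $F$ by
$$c(a,x)=\frac{\lambda v(x)}{v(a)-v(x)}\quad\text{if }0<v(x)<v(a),\qquad c(b,x)=\frac{\lambda v(x)}{v(b)-v(x)}\quad\text{if }v(b)<v(x)<0,$$
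with all other rates zero.

The matrix $N=\lambda I-L_c$ is positive definite. The vector $Nv$ vanishes off $\{a,b\}$ and has sum zero, so it is a nonzero multiple of $e=\delta_a-\delta_b$. Let $c'$ be $c$ with rate $1$ added on $\{a,b\}$. Its matrix is $N'=N+ee^{\mathsf T}$, so the Sherman–Morrison formula gives $N'^{-1}=N^{-1}-\kappa\,vv^{\mathsf T}$ with $\kappa>0$. Thus
$$\sum_{x,y}N'^{-1}(x,y)\,d(x,y)<\sum_{x,y}N^{-1}(x,y)\,d(x,y). \tag{5}$$

Select each $g\in\Gamma$ independently with probability $p$. Let $\omega$ and $\omega'$ be the sums of the translates of $c$ and $c'$ by the selected elements. These fields are jointly invariant, bounded uniformly in $p$, and satisfy $\omega\le\omega'$.

If $o$ lies in no selected translate of $F$, the walk does not move. The probability that $o$ lies in a selected translate that meets another is $O(p^2)$. Therefore
$$D_\lambda(\omega)=p\lambda^2\sum_{x,y}N^{-1}(x,y)\,d(x,y)+O(p^2),$$
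and likewise for $\omega'$. By (5), $D_\lambda(\omega')<D_\lambda(\omega)$ for small $p$. ∎

## 4. Proof of Theorem 2

### Roots and half-spaces

We recall the following facts from [Hu, Chapter 5]. The geometric representation of $W$ has basis $(\alpha_s)_{s\in S}$. If $m_{st}$ is the order of $st$, then
$$s\alpha_t=\alpha_t+2\cos(\pi/m_{st})\,\alpha_s. \tag{6}$$
Each element of the root system $\Phi=\{w\alpha_s:w\in W,\ s\in S\}$ is positive or negative, according to the common sign of its coefficients. The generator $s$ permutes the positive roots other than $\alpha_s$. An element $w$ makes exactly $|w|$ positive roots negative. The reflection associated with $\alpha=w\alpha_s$ is $s_\alpha=wsw^{-1}$.

Put
$$\chi_\alpha(x)=\operatorname{sign}(x^{-1}\alpha),\qquad H_\alpha=\{x:\chi_\alpha(x)=1\},\qquad\chi(x)=(\chi_\alpha(x))_{\alpha\in\Phi}.$$
The vectors $\chi(x)$ and $\chi(y)$ differ in exactly $2d(x,y)$ coordinates. So we may take $\mathcal A=\chi(o)+\ell^2(\Phi)$, with norm $\|v\|^2=\frac18\sum_\alpha v(\alpha)^2$ and with $W$ permuting coordinates.

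Along the edge $\{x,xs\}$, only the coordinates $\pm x\alpha_s$ change. This has two consequences. First, if $x\in H_\alpha$ and $xs\notin H_\alpha$, then $xs=s_\alpha x$. Second, no coordinate changes twice along a geodesic, so $H_\alpha$ is connected.

Fix $r\in(0,\infty)^S$. Call $g:W\to\mathbb R$ **$\alpha$-positive** if it is bounded, nonnegative on $H_\alpha$, and satisfies $g(s_\alpha x)=-g(x)$.

**Lemma 6.** *For the rates $r$, the resolvent $R$ preserves $\alpha$-positivity. A harmonic $\alpha$-positive function is either identically zero or strictly positive on $H_\alpha$.*

*Proof.* Let $g$ be $\alpha$-positive and let $w=Rg$. Then $w(s_\alpha x)=-w(x)$. Put $\rho=\sum_sr_s$, and let $\rho_x$ be the rate of leaving $H_\alpha$ from $x\in H_\alpha$. The resolvent equation at $x$ reads
$$(\lambda+\rho+\rho_x)\,w(x)=\lambda g(x)+\sum_{s:\,xs\in H_\alpha}r_s\,w(xs).$$
If $\mu=\inf_{H_\alpha}w$ were negative, this would give $\mu\ge\rho\mu/(\lambda+\rho)$, which is impossible.

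A harmonic $\alpha$-positive function satisfies the same equation with $\lambda=0$. If it vanishes at $x\in H_\alpha$, then it vanishes at all neighbours of $x$ in $H_\alpha$. By connectedness and oddness, it vanishes everywhere. ∎

### The harmonic map

Let $u^\lambda$ be the minimizer for $r$. The average of two jointly invariant test maps is a test map. Hence (2) and the parallelogram law give
$$\mathcal E_r(f-f')\le2\mathcal E_r(f)+2\mathcal E_r(f')-4\sigma(r).$$
Together with (3), this shows that $u^\lambda(s)-u^\lambda(o)$ converges in norm to a vector $\beta_s$ as $\lambda\to0$. Moreover, for every test map $f$,
$$\sigma(r)=\sum_sr_s\|\beta_s\|^2,\qquad\sum_sr_s\,\mathbf E\|f(s)-f(o)-\beta_s\|^2\le2\big(\mathcal E_r(f)-\sigma(r)\big). \tag{7}$$

The coordinates $u^\lambda_\alpha=R\chi_\alpha$ take values in $[-1,1]$. Along a subsequence of $\lambda\to0$ they all converge pointwise, say to $h_\alpha$. Each $h_\alpha$ is $\alpha$-positive by Lemma 6. It is harmonic because $|Lu^\lambda_\alpha|\le2\lambda$. We also have
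$$h_{g\alpha}(gx)=h_\alpha(x),\qquad\beta_s(\alpha)=h_\alpha(s)-h_\alpha(o),\qquad\sum_sr_s\beta_s=0 .$$

**Lemma 7.** *Suppose $(W,S)$ is irreducible and neither finite nor affine. Then $h_\alpha(x)\chi_\alpha(x)>0$ for all $\alpha$ and $x$. Moreover, $\sum_sc_s\beta_s=0$ only if $c$ is a multiple of $r$.*

*Proof.* Such a group contains a nonabelian free subgroup [Ha], [MV], so it is nonamenable. By Kesten's theorem the transition probabilities decay uniformly exponentially in time. Balls grow at most exponentially, so $\sigma(r)>0$. By (7), some $h_\alpha$ is nonzero.

Call $t\in S$ *active* if $h_{\alpha_t}\not\equiv0$. By equivariance, some generator is active.

Let $t$ be active and let $m_{st}\ge3$. The function $g=\chi_{s\alpha_t}-\chi_{\alpha_t}$ satisfies $g(sx)=-g(x)$. If $x^{-1}\alpha_s$ and $x^{-1}\alpha_t$ are positive, then so is $x^{-1}s\alpha_t$, by (6). Thus $0\le g\le2$ on $H_{\alpha_s}$, and both $g$ and $2\chi_{\alpha_s}-g$ are $\alpha_s$-positive. Applying $R$ and passing to the limit gives
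$$0\le w:=h_{s\alpha_t}-h_{\alpha_t}\le2h_{\alpha_s}\quad\text{on }H_{\alpha_s}. \tag{8}$$

The root $s\alpha_t$ is positive and differs from $\alpha_t$. So $t\in H_{s\alpha_t}$, and $h_{s\alpha_t}(t)\ge0$. Also $h_{\alpha_t}(t)=-h_{\alpha_t}(o)<0$ by Lemma 6. Hence $w\not\equiv0$, and Lemma 6 gives
$$\beta_s(\alpha_t)=w(o)>0 .$$
By (8), $s$ is active. The Coxeter diagram is connected, so all generators are active. Equivariance and Lemma 6 now give the first assertion.

We have also shown that $\beta_s(\alpha_t)>0$ whenever $m_{st}\ge3$. If $m_{st}=2$, then $s\alpha_t=\alpha_t$ and $\beta_s(\alpha_t)=0$.

Suppose $\sum_sc_s\beta_s=0$. After subtracting a multiple of $r$, we may assume that $c\ge0$ and that $c_t=0$ for some $t$. Evaluating at $\alpha_t$ shows that $c_s=0$ for every neighbour $s$ of $t$ in the diagram. By connectedness, $c=0$. ∎

### Completion of the proof

Define $\gamma_s=\gamma_s(r)=\|\beta_s\|^2$. This is positive, since $\beta_s(\alpha_s)=-2h_{\alpha_s}(o)\ne0$. We first prove (b) with this definition.

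**(b).** For a nearest-neighbour field $\omega$, put
$$B(x)=\sum_s\omega(x,xs)\;x\cdot\beta_s,\qquad\phi(x)=\frac{B(x)}{1+\|B(x)\|}.$$
Use $u^\lambda+\varepsilon\phi$ as a test map for $\omega$, where $u^\lambda$ is still the minimizer for $r$. Expanding with (1) and letting $\lambda\to0$ gives
$$\sigma(\omega)\le\sum_s\gamma_s\,\mathbf E\,\omega(o,s)-4\varepsilon\,\mathbf E\frac{\|B(o)\|^2}{1+\|B(o)\|}+\varepsilon^2\mathcal E_\omega(\phi).$$
Taking $\varepsilon=0$ proves the inequality. Taking small $\varepsilon>0$ shows that equality forces $B(o)=0$ a.s.

In that case, Lemma 7 and invariance give scalars $\kappa(x)$ with $\omega(x,xs)=\kappa(x)r_s$ for all $x$ and $s$. Symmetry of $\omega$ gives $\kappa(x)=\kappa(xs)$, so $\kappa$ does not depend on $x$. Conversely, if $\omega=\kappa r$, then $\sigma(\omega)=\sigma(r)\,\mathbf E\kappa$, and equality holds by (7).

**(a).** By (b) and (7), $\gamma(r)$ is a supergradient of the concave function $\sigma$ at $r$. It suffices to show that it is continuous in $r$. Apply (7) to the minimizers for another positive vector $r'$, and let $\lambda\to0$:
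$$\sum_sr_s\|\beta_s(r')-\beta_s(r)\|^2\le2\Big(\sigma(r')\max_s\frac{r_s}{r'_s}-\sigma(r)\Big).$$
The right side tends to $0$ as $r'\to r$, because a finite concave function on an open convex set is continuous.

**(c).** By Theorem 1 and truncation, we may assume that $\omega$ is bounded. Suppose $\sigma(\omega)=\sigma(r)$, and choose test maps $f_n$ with $\mathcal E_\omega(f_n)\to\sigma(r)$. Since $\mathcal E_r(f_n)\ge\sigma(r)$, we have
$$\mathcal E_r(f_n)\to\sigma(r),\qquad\mathcal E_{\omega-r}(f_n)\to0 .$$
By (7), invariance and summation along a path, $f_n(y)-f_n(o)$ converges in $L^2$ to the deterministic vector $(h_\alpha(y)-h_\alpha(o))_\alpha$. For $y\ne o$ this vector is nonzero, by Lemma 7. Fatou's lemma then gives $\mathbf E(\omega-r)(o,y)=0$ for every $y$. Hence $\omega=r$ a.s. ∎

## 5. Proof of Theorem 3(a)

The idea is to use a different coupling for each orbit of roots. By Lemma 4, it suffices to prove $D_\lambda(\omega)\le D_\lambda(\omega')$ for bounded fields. Let $u$ and $u'$ be their minimizers, in the root coordinates of Section 4.

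Fix a root $\alpha$. Its stabilizer $K$ centralizes $s_\alpha$, so $K$ is amenable. Let $X$ be a set of representatives of the cosets $Kx$. For a random real function $g$ on $W$, put
$$Q^\alpha_\omega(g)=\sum_{x\in X}\mathbf E\Big[\sum_y\omega(x,y)\big(g(y)-g(x)\big)^2+2\lambda\big(g(x)-\chi_\alpha(x)\big)^2\Big].$$
The map $x\mapsto x^{-1}\alpha$ is a bijection from $X$ onto $W\alpha$. Translating the term indexed by $x$ by $x^{-1}$, we see from (3) that
$$D_\lambda(\omega)=\frac18\sum_\alpha Q^\alpha_\omega(u_\alpha), \tag{9}$$
where $\alpha$ runs over representatives of the $W$-orbits in $\Phi$. Each summand is finite and depends only on the law of $\omega$.

The monotone couplings of the two laws form a nonempty, weakly compact, convex set, on which $K$ acts continuously and affinely. By amenability, one of them is $K$-invariant. Work under this coupling and put $\phi=u'_\alpha-u_\alpha$. By (9) for both fields, $\sum_{x\in X}\mathbf E\phi(x)^2<\infty$.

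For a diagonally $K$-invariant function $\Psi$, we have
$$\sum_{x\in X}\sum_y\Psi(x,y)=\sum_{x\in X}\sum_y\Psi(y,x)$$
when the sums converge absolutely, since both sides count each $K$-orbit of pairs once. Apply this to
$$\Psi(x,y)=\mathbf E\big[\omega(x,y)\,(u_\alpha(y)-u_\alpha(x))\,\phi(x)\big].$$
Absolute convergence follows from Cauchy–Schwarz and the boundedness of $\omega$. Since $Lu_\alpha=\lambda(u_\alpha-\chi_\alpha)$, we get
$$\sum_{x\in X}\mathbf E\sum_y\omega(x,y)\big(u_\alpha(y)-u_\alpha(x)\big)\big(\phi(y)-\phi(x)\big)=-2\lambda\sum_{x\in X}\mathbf E\big[(u_\alpha(x)-\chi_\alpha(x))\,\phi(x)\big].$$
So the cross terms in $Q^\alpha_\omega(u_\alpha+\phi)$ cancel, and
$$Q^\alpha_\omega(u_\alpha)\le Q^\alpha_\omega(u'_\alpha)\le Q^\alpha_{\omega'}(u'_\alpha).$$
The two outer terms do not depend on the coupling. Summing over orbits in (9) completes the proof. ∎

## 6. Proof of Theorem 3(b)

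Write $G=\langle a,b,c\mid a^2,b^2,c^2\rangle$. Its Cayley graph $\mathbb T$ is the 3-regular tree. The speed on $G$ with rates $(r_a,r_b,r_c)=(1,1,\rho)$ is
$$\tau(\rho)=\frac{3\rho(\rho+1)+(1-\rho)\sqrt{16\rho+9\rho^2}}{2(2+\rho)};$$
see [LP, Exercise 13.24] or [LW, §1]. We need only that $\tau$ is bounded (it tends to $5/3$ at infinity), and that $\tau(\rho)\sim\sqrt\rho$ as $\rho\to0$.

### Patterns

A *pattern* is a triple $(F,A,B)$, where $F$ is a set of edges of $\mathbb T$ and $A,B\subset G$. It defines rates on $G\times G$ as follows. For every $z\in G$, give rate $1$ to the edges

* from $(x,z)$ to $(y,z)$, for $\{x,y\}\in F$;
* from $(x,z)$ to $(x,za)$ and to $(x,zb)$, for $x\in A$;
* from $(x,z)$ to $(x,zc)$, for $x\in B$.

All other rates are $0$. A random pattern with $G$-invariant law defines a field on $G\times G$. Unions of patterns are taken componentwise.

Fix $k\ge1$. Let $\ell=4k$, and let $n=3\cdot2^{\ell-1}$ be the size of a sphere of radius $\ell$ in $\mathbb T$. For an ordered pair $(x,y)$ at distance $\ell$, define the *path*
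$$P(x,y)=\big(\text{edges of the geodesic }[x,y],\ \{x\},\ \{y\}\big).$$
Define the *stars*
$$U_1(x)=\bigcup_yP(x,y),\qquad U_2(y)=\bigcup_xP(x,y).$$
Each star occupies a ball of radius $\ell$. In $U_1$, the set $A$ is the centre and $B$ is the boundary sphere. In $U_2$ these roles are reversed.

### The coupling

Select each path independently with probability $p$. Let $\omega$ be the field defined by the union of the selected paths.

Fix an end of $\mathbb T$. The geodesic from $x$ to $y$ takes some number $j$ of steps towards this end, followed by $\ell-j$ steps away from it. Assign $P(x,y)$ to $U_1(x)$ if $j\ge k$, and to $U_2(y)$ otherwise.

A path assigned to $U_1(x)$ has its first $k$ steps from $x$ prescribed, so there are exactly $2^{3k}$ of them. A path assigned to $U_2(y)$ has its first $3k+1$ steps from $y$ prescribed, so there are exactly $2^{k-1}$ of them.

Select a star if at least one path assigned to it is selected. Let $\omega'$ be defined by the union of the selected stars. Then $\omega\le\omega'$.

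Different stars are assigned disjoint sets of paths. Hence the stars are selected independently, with probabilities
$$p_1=1-(1-p)^{2^{3k}}\le2^{3k}p,\qquad p_2=1-(1-p)^{2^{k-1}}\le2^{k-1}p$$
that depend only on their type. So $\omega'$ also has an invariant law.

Call a selected path *isolated* if it shares no vertex of $\mathbb T$ with another selected path. Define isolated stars in the same way. In what follows, constants in $O(p^2)$ may depend on $k$.

### A lower bound for $\sigma(\omega)$

By mass transport, exactly $(\ell+1)n$ paths contain $o$. So $o$ lies on an isolated selected path $P(x,y)$ with probability $(\ell+1)np+O(p^2)$.

On this event the walk stays in $[x,y]\times G$. Its first coordinate is the rate-one walk on $[x,y]$, and spends an asymptotic fraction $1/(\ell+1)$ of the time at $x$.

The network on $[x,y]\times G$ is a copy of $\mathbb T$ with branch points $\{x\}\times G$, in which every $c$-edge is subdivided into $2\ell+1$ edges. Run the clock only while the walk is in $\{x\}\times G$. By gambler's ruin, the second coordinate then performs the walk with rates $(1,1,1/(2\ell+1))$.

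The speed on this event is therefore $\tau(1/(2\ell+1))/(\ell+1)$. Consequently
$$\liminf_{p\to0}\frac{\sigma(\omega)}p\ge n\,\tau\Big(\frac1{2\ell+1}\Big)\ge C_1\frac{2^{4k}}{\sqrt k} \tag{10}$$
for an absolute constant $C_1>0$.

### An upper bound for $\sigma(\omega')$

Let $\chi:G\to\mathcal A$ be the embedding for $G$. For $G\times G$, use the embedding $(x,z)\mapsto(\chi(x),\chi(z))$ into $\mathcal A\times\mathcal A$. By (3) on $G$, there are deterministic equivariant maps $g_1,g_2:G\to\mathcal A$ with
$$\mathcal E_{(1,1,n)}(g_1)\le\tau(n)+1,\qquad\mathcal E_{(n,n,1)}(g_2)\le n\,\tau(1/n)+1 .$$
Define
$$f(x,z)=\begin{cases}(\chi(x_0),\,g_i(z))&\text{if $x$ lies in an isolated selected star }U_i(x_0),\\(\chi(x),\,\chi(z))&\text{otherwise.}\end{cases}$$
This map is an equivariant function of the set of selected stars, and stays within bounded distance of the embedding. So it is a test map for $\omega'$.

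Within an isolated star, edges in the first coordinate carry no energy. The vertex $o$ is the centre of an isolated star of type $i$ with probability at most $p_i$, and is on the boundary sphere of one with probability at most $np_i$. It lies in a non-isolated selected star with probability $O(p^2)$. Hence
$$\sigma(\omega')\le\mathcal E_{\omega'}(f)\le p_1\,\mathcal E_{(1,1,n)}(g_1)+p_2\,\mathcal E_{(n,n,1)}(g_2)+O(p^2).$$
Since $\tau(n)=O(1)$ and $n\tau(1/n)=O(2^{2k})$, we obtain
$$\limsup_{p\to0}\frac{\sigma(\omega')}p\le C_2\,2^{3k} \tag{11}$$
for an absolute constant $C_2$.

By (10) and (11), taking $k$ large and then $p$ small gives $\sigma(\omega)>M\sigma(\omega')$.

### Making the rates positive

In both fields, replace each zero rate on a Cayley edge by $\varepsilon\in(0,1)$. This preserves the invariance of each law and the order between the fields. By Theorem 1, neither speed decreases. The energy of any fixed test map increases by only $O(\varepsilon)$, so by (2) and (3) both speeds converge to their previous values as $\varepsilon\to0$. The strict inequality therefore persists for small $\varepsilon>0$. ∎

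**Remark.** Irreducibility does not restore monotonicity. In the irreducible Coxeter group $(G\times G)*\mathbb Z/2$, place independent copies of the $\{0,1\}$-valued pair on the left cosets of $G\times G$, and give the remaining edges rate $0$. Each field has an invariant law and the same speed as before. The last step above again makes all edge rates positive.

## References

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[Bi] M. Biskup, Recent progress on the random conductance model, *Probab. Surv.* 8 (2011).

[BJS] M. Bożejko, T. Januszkiewicz, R. Spatzier, Infinite Coxeter groups do not have Kazhdan's property, *J. Operator Theory* 19 (1988).

[DO] C. Defant, K. Ono, Proof of the Lyons–White conjecture, arXiv:2608.27708.

[EO] A. Erschler, N. Ozawa, Finite-dimensional representations constructed from random walks, *Comment. Math. Helv.* 93 (2018); arXiv:1609.08585.

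[GL] L. Gilch, F. Ledrappier, Regularity of the drift and entropy of random walks on groups, arXiv:1512.03552.

[GMPV] N. Gantert, S. Müller, S. Popov, M. Vachkovskaia, Random walks on Galton–Watson trees with random conductances, *Stochastic Process. Appl.* 122 (2012); arXiv:1101.2769.

[Ha] P. de la Harpe, Groupes de Coxeter infinis non affines, *Exposition. Math.* 5 (1987).

[Hu] J. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[KV] C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986).

[LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[LW] R. Lyons, G. White, Monotonicity for continuous-time random walks, *Ann. Probab.* 51 (2023); arXiv:2109.10386. Citations are to the version dated 29 September 2022.

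[Me] P. Mester, Invariant monotone coupling need not exist, *Ann. Probab.* 41 (2013), 1180–1190.

[MV] G. Margulis, È. Vinberg, Some linear groups virtually having a free quotient, *J. Lie Theory* 10 (2000).
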